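\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\jr}{\langle r\rangle}

\title[A priori estimates for the Yamabe problem]{A priori estimates for the Yamabe problem without pointwise blowup analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the a priori estimates for the Yamabe equation and its subcritical approximations on closed manifolds of dimension $3\le n\le 7$ that have positive Yamabe quotient and are not conformal to the round sphere. A solution is compared with one bubble, placed at its maximum and defined on the whole manifold by means of the Green function. Convexity of the nonlinearity and a weighted $L^1$ estimate then replace the pointwise blowup analysis of earlier proofs.
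\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold with $n\ge3$, and let $L_g=\Delta_g-c(n)R_g$ be its conformal Laplacian, where $R_g$ is the scalar curvature and $c(n)=\frac{n-2}{4(n-1)}$. We study positive solutions of
\begin{equation}\label{eq}
L_gu+Ku^p=0\ \text{ on } M,\qquad 1<p\le q:=\frac{n+2}{n-2}.
\end{equation}
We take $K=n(n-2)$; any other positive value reduces to this one when $u$ is multiplied by a constant. For $p=q$ the equation says that $u^{4/(n-2)}g$ has constant positive scalar curvature. When the Yamabe quotient is positive, a solution exists by the work of Yamabe \cite{Y}, Trudinger \cite{T}, Aubin \cite{A} and Schoen \cite{S84}.

On the round sphere the conformal group produces unbounded families of solutions. Schoen \cite{S91} showed that this is the only locally conformally flat example, and proposed a program for general metrics. It was carried out by Li and Zhu \cite{LZhu} for $n=3$, by Druet \cite{D} for $n=4,5$, and independently by Marques \cite{M} and by Li and Zhang \cite{LZ} for $n\le7$. Khuri, Marques and Schoen \cite{KMS} later reached $n\le24$, given the Positive Mass Theorem, and compactness fails for $n\ge25$ \cite{B,BM}.

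The purpose of this paper is to give a simpler proof of the main theorem of \cite{M}.

\begin{thm}\label{main}
Let $(M^n,g)$ be a smooth closed connected Riemannian manifold with $3\le n\le7$. Suppose that its Yamabe quotient is positive and that it is not conformally equivalent to the round sphere. Given $\epsilon>0$, there is a constant $C=C(\epsilon,g)$ such that every positive solution of \eqref{eq} with $1+\epsilon\le p\le\frac{n+2}{n-2}$ satisfies
\[
C^{-1}\le u\le C\qquad\text{and}\qquad \|u\|_{C^{2,\alpha}(M)}\le C\quad(0<\alpha<1).
\]
\end{thm}

The earlier proofs known to us all bound a blowing up solution pointwise by a multiple of a bubble, and also need refined pointwise estimates for the difference of the two. In \cite{M,KMS} this rests on the theory of isolated and isolated simple blowup points, and one must show that blowup points are simple and do not accumulate. In \cite{LZ}, which works at an almost maximal point, it rests on an iterated moving spheres argument. In either approach a Pohozaev identity is then used to prove that the Weyl tensor vanishes at the blowup point when $n\ge6$, and again to contradict the Positive Mass Theorem.

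The proof below needs neither of the pointwise estimates, no description of the blowup set, and no preliminary result on the Weyl tensor or on the rate at which $p$ tends to $q$. We rescale the solution at its maximum and write it as $V+w$, where $V$ is the standard bubble with the distance replaced by a power of the Green function. We multiply the equation for $w$ by the derivative $\zeta$ of $V$ under dilation and integrate over the closed manifold. Three terms appear, and they have the same sign. The first is the nonlinear remainder, which is nonnegative by convexity, while $\zeta$ is negative outside a fixed ball. Other bubbles, whatever their number and position, only contribute to this term. The second comes from $q-p\ge0$. The third is the error made by $V$, whose sign is given by the mass or by the Weyl tensor, as in the existence theory. One weighted $L^1$ estimate shows that everything else is too small to balance these three terms.

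The main ingredients have sources in earlier work. The combination of convexity, the sign of the dilation field and an $L^1$ bound from the Green representation is due to Han, Jiang, Wang, Xiong and Zhang \cite[Section 3]{HJWXZ}. They use it to bound solutions of the critical equation near an isolated singularity. They work on a ball, with a corrected bubble and a test function that solves an exterior problem, and their positive term is a boundary flux. The bubble $V$ is a variant of the test functions of Schoen \cite{S84} and Lee and Parker \cite{LP}; in this form it is used, and its error is expanded, by Mayer \cite{Ma} and by Malchiodi and Mayer \cite{MM}. The contradiction argument through the kernel of the linearized operator follows Chen and Lin \cite{CL} and Marques \cite{M}, and the integral that gives the sign of the subcritical term is also in \cite{M}. Our contribution is the observation that with this bubble the convexity argument can be run on all of $M$, with no boundary terms and no further corrections, and that it is then accurate enough to detect the mass.

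Apart from linear elliptic theory, we quote only the Liouville theorem in $\R^n$ (Theorem \ref{liouville}), the existence of conformal normal coordinates, the Positive Mass Theorem (Theorem \ref{pmt}) and Kuiper's theorem. We do not treat dimensions $n\ge8$.

\section{The standard bubble}

This section collects the Euclidean facts we need. Let
\[
U(t)=(1+t^2)^{\frac{2-n}{2}},\qquad
Z(t)=tU'(t)+\frac{n-2}{2}U(t)=\frac{n-2}{2}\,\frac{1-t^2}{1+t^2}\,U(t).
\]
Viewed as radial functions on $\R^n$, they satisfy
\begin{equation}\label{UZ}
\Delta U+KU^q=0,\qquad \Delta Z+KqU^{q-1}Z=0.
\end{equation}

\begin{thm}[Gidas--Spruck \cite{GS}, Caffarelli--Gidas--Spruck \cite{CGS}]\label{liouville}
Let $1<p\le q$, and let $v\ge0$ be a $C^2$ solution of $\Delta v+Kv^p=0$ in $\R^n$ with $v(0)=1$ and $\nabla v(0)=0$. Then $p=q$ and $v=U$.
\end{thm}

\begin{lem}\label{signs}
We have
\[
\int_{\R^n}ZU^q\log U\,dy>0,\qquad \int_{\R^n}|y|^kZU^q\,dy<0\quad(0<k<n),
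\]
and, if $n\ge5$, also $\int_{\R^n}|y|^2Z\,(1+|y|^2)^{-n/2}\,dy<0$.
\end{lem}

\begin{proof}
Since $(q+1)ZU^q=\operatorname{div}(U^{q+1}y)$, integration by parts gives
\[
(q+1)\int\psi ZU^q\,dy=-\int U^{q+1}\,y\cdot\nabla\psi\,dy
\]
for $\psi=\log U$ and for $\psi=|y|^k$. This proves the first two inequalities. The last integral is a positive multiple of
\[
\int_0^\infty t^3\,\frac{t^{-1}-t}{(t^{-1}+t)^n}\,\frac{dt}{t}
=\int_1^\infty (t^3-t^{-3})\,\frac{t^{-1}-t}{(t^{-1}+t)^n}\,\frac{dt}{t}<0.\qedhere
\]
\end{proof}

The next lemma is classical for decaying solutions \cite{BE,CL}. We need it under an integral hypothesis.

\begin{lem}\label{kernel}
Suppose that $\Delta w+KqU^{q-1}w=0$ in $\R^n$, that $\int U^q|w|\,dy<\infty$, and that $w(0)=0$ and $\nabla w(0)=0$. Then $w\equiv0$.
\end{lem}

\begin{proof}
Identify $\R^n$ with $\Sn\setminus\{\infty\}$ by stereographic projection and put $\xi=w/U$. By conformal covariance, the hypotheses say that $(\Delta_{\Sn}+n)\xi=0$ away from $\infty$ and that $\xi\in L^1(\Sn)$. We claim that
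\[
\int_{\Sn}\xi\,(\Delta_{\Sn}+n)\varphi=0\qquad\text{for all }\varphi\in C^\infty(\Sn).
\]
The kernel of $\Delta_{\Sn}+n$ consists of the restrictions of linear functions on $\R^{n+1}$. Subtracting one of these from $\varphi$, we may assume that $\varphi$ and $d\varphi$ vanish at $\infty$. Let $\chi_t$ be a standard cutoff that vanishes within distance $t$ of $\infty$ and equals $1$ beyond distance $2t$. The claim holds for $\chi_t\varphi$, and $(\Delta_{\Sn}+n)(\chi_t\varphi)$ is bounded independently of $t$. The claim for $\varphi$ follows by dominated convergence.

Thus $\xi$ is the restriction of a linear function. It vanishes together with its differential at a point of $\Sn$, so it is zero.
\end{proof}

\section{Conformal normal coordinates and the Green function}

Here we expand the Green function at its pole and put the Positive Mass Theorem in the form we shall use. From now on $(M,g)$ satisfies the hypotheses of Theorem \ref{main}. We fix the exponents $\beta=\frac13(n-2)$ and $\gamma=\frac34(n-2)$. Since $n\le7$,
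\begin{equation}\label{exponents}
0<\beta<\min\{2,\gamma\},\qquad \gamma<\min\{4,n-2\},\qquad \beta+\gamma>n-2.
\end{equation}

Let $\sigma$ be the area of the unit sphere in $\R^n$. The operator $-L_g$ is positive, so it has a symmetric Green function $G_g$, smooth off the diagonal, with
\begin{equation}\label{green}
\begin{gathered}
(n-2)\sigma\,\phi(x)=-\int_M G_g(x,z)\,L_g\phi(z)\,dv_g(z),\\
C^{-1}d_g(x,z)^{2-n}\le G_g(x,z)\le C\,d_g(x,z)^{2-n}.
\end{gathered}
\end{equation}
If $\tilde g=f^{4/(n-2)}g$, then
\begin{equation}\label{covariance}
L_{\tilde g}(u/f)=f^{-q}L_gu,\qquad G_{\tilde g}(x,z)=\frac{G_g(x,z)}{f(x)f(z)}.
\end{equation}

By \cite[Theorem 5.1 and its proof]{LP}, for each $P\in M$ there is a smooth $f>0$ with $f(P)=1$ and $df(P)=0$ such that, in $\tilde g$-normal coordinates $x$ at $P$,
\begin{equation}\label{cnc}
\begin{gathered}
\det\tilde g_{ab}=1+O(|x|^6),\qquad \operatorname{Ric}_{\tilde g}(P)=0,\\
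R_{\tilde g}=O(|x|^2),\qquad \Delta R_{\tilde g}(P)=-\tfrac16|W(P)|^2,
\end{gathered}
\end{equation}
where $W$ is the Weyl tensor. We call $f$ a \emph{normal factor} at $P$. The function $\log f$ is built from finitely many polynomials whose coefficients are universal expressions in the curvature and its derivatives at $P$. It can therefore be chosen bounded in every $C^k(M)$ independently of $P$. The constants in this section depend only on $g$ and on these bounds.

Fix a small $\delta>0$ such that the coordinates are defined for $|x|\le2\delta$. We write $s=|x|$, and $\overline\phi(s)$ for the Euclidean mean of $\phi$ over $\{|x|=s\}$. The notation $\phi=O_j(s^k)$ means $|\partial^m\phi|\le Cs^{k-m}$ for $0\le m\le j$. Odd polynomials have mean zero, so \eqref{cnc} gives
\begin{equation}\label{meanR}
c(n)\overline{R_{\tilde g}}(s)=-\kappa s^2+O(s^4),\qquad \kappa:=\frac{c(n)}{12n}|W(P)|^2\ge0.
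\end{equation}

\begin{lem}\label{expansion}
Write $G=G_{\tilde g}(P,\cdot)=s^{2-n}(1+\Theta)$ for $0<s\le\delta$. Then $\Theta=O_2(s^\gamma)$, and there is a real number $A$ such that
\[
\overline\Theta(s)=As^{n-2}+\kappa\,\ell(s)+O_1(s^{n-1}),\qquad
\ell(s)=\begin{cases}0&\text{if } n\le5,\\ -\frac14s^4\log s&\text{if } n=6,\\ \frac14s^4&\text{if } n=7.\end{cases}
\]
\end{lem}

\begin{proof}
Let $\chi(s)$ be a cutoff equal to $1$ for $s\le\delta$ and supported in $s<2\delta$, and put $H=G-\chi s^{2-n}$. On radial functions, $\Delta_{\tilde g}=\Delta+(\partial_s\log\sqrt{\det\tilde g})\,\partial_s$. Hence the Dirac masses in $L_{\tilde g}H$ cancel, and by \eqref{cnc} what remains is a function of size $O_1(s^{4-n})$, hence $O_1(s^{\gamma-n})$. By \eqref{green},
\[
|H(x)|\le C\int_{\R^n}|x-z|^{2-n}|z|^{\gamma-n}\,dz\le Cs^{\gamma+2-n},
\]
where the integral converges because $0<\gamma<n-2$. Schauder estimates on the balls $B(x,s/4)$ give $H=O_2(s^{\gamma+2-n})$, that is, $\Theta=O_2(s^\gamma)$.

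By the divergence theorem,
\[
\int_{|x|=s}\partial_sG\,d\sigma_{\tilde g}=-(n-2)\sigma+c(n)\int_{|x|<s}R_{\tilde g}\,G\,dv_{\tilde g}.
\]
Passing to Euclidean measures costs $O(s^6)$, and replacing $G$ by $|x|^{2-n}$ on the right costs $O(s^{4+\gamma})$. Both errors are $O(s^{n-1})$. With \eqref{meanR} we obtain
\[
(s^{2-n}\overline\Theta)'=(\overline G-s^{2-n})'=-\tfrac{\kappa}{4}s^{5-n}+O(1),
\]
and the expansion follows by integration.
\end{proof}

\begin{thm}[Positive Mass Theorem \cite{SY,S89}; see also \cite{LP}]\label{pmt}
Let $(\hat M,\hat g)$ be a complete connected scalar-flat manifold of dimension $3\le n\le7$. Suppose that the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^n$, and that there $\hat g_{ab}=\delta_{ab}+O_2(|z|^{-\nu})$ with $\nu>\frac{n-2}{2}$. Then
\[
\mathfrak m=\lim_{t\to\infty}\int_{|z|=t}(\partial_a\hat g_{ab}-\partial_b\hat g_{aa})\frac{z^b}{t}\,d\sigma
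\]
is positive unless $(\hat M,\hat g)$ is isometric to $\R^n$.
\end{thm}

The following consequence is standard. We include the computation, which follows \cite{LP}, in order to cover $n=6,7$.

\begin{lem}\label{mass}
If $n\le5$ or $\kappa=0$, then $A>0$.
\end{lem}

\begin{proof}
Put $e_{ab}=\tilde g_{ab}-\delta_{ab}$. We always have $e=O_2(s^2)$. If $\kappa=0$, the whole curvature tensor of $\tilde g$ vanishes at $P$, and $e=O_2(s^3)$. In either case of the lemma, therefore, $e$ and $\Theta$ are $O_2(s^\nu)$ for some $\nu\in(\frac{n-2}{2},3]$. Moreover $e_{ab}x^b=0$ by the Gauss lemma, and $\operatorname{tr}e=O_1(s^{2\nu})$ by the determinant condition in \eqref{cnc}.

The metric $\hat g=G^{4/(n-2)}\tilde g$ on $M\setminus\{P\}$ is complete and scalar-flat. Use the coordinates $z=x/|x|^2$ and put $t=|z|$. The matrix $\partial x/\partial z$ is $s^2$ times the reflection in $x^\perp$, and conjugation by this reflection fixes $e$. Thus
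\[
\hat g_{ab}=(1+\Theta)^{\frac4{n-2}}(\delta_{ab}+e_{ab})
=\delta_{ab}+e_{ab}+\tfrac4{n-2}\Theta\,\delta_{ab}+O_1(t^{-2\nu}),
\]
and $\hat g$ has the decay required in Theorem \ref{pmt}. Differentiating $e_{ab}z^b=0$ gives $z^b\partial_ae_{ab}=-\operatorname{tr}e$. So $e$ contributes only $O(t^{-2\nu-1})$ to the mass integrand, and
\[
\mathfrak m=-\frac{4(n-1)}{n-2}\,\sigma\lim_{t\to\infty}t^{n-1}\frac{d}{dt}\overline\Theta(1/t)=4(n-1)\sigma A.
\]
If $A\le0$, then $(M\setminus\{P\},\hat g)$ is Euclidean space. In that case $M$ is simply connected, and it is locally conformally flat because its Weyl and Cotton tensors vanish by continuity. By Kuiper's theorem \cite{Ku}, a closed manifold with these two properties is conformally equivalent to the round sphere, which we have excluded.
\end{proof}

\section{Blowup at a maximum point}\label{blowup}

We now rescale an unbounded sequence of solutions and subtract a bubble from it. Throughout Sections \ref{blowup}--\ref{error} we suppose that $u_i>0$ solves \eqref{eq} with exponent $p_i\in[1+\epsilon,q]$, and that
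\[
M_i:=\max_Mu_i=u_i(x_i)\to\infty.
\]
Let $f_i$ be a normal factor at $x_i$ and $g_i=f_i^{4/(n-2)}g$. After passing to a subsequence, $p_i$ converges, $x_i\to x_\infty$, the functions $f_i$ converge smoothly to a normal factor $f_\infty$ at $x_\infty$, and the normal coordinate charts converge. Define
\[
\mu_i=M_i^{-\frac{p_i-1}{2}}\to0,\qquad h_i=\mu_i^{-2}g_i,\qquad v_i=\frac{u_i}{M_if_i},\qquad \tau_i=q-p_i\ge0.
\]

We usually omit the index $i$. All assertions are made for large $i$, and $c,C$ denote positive constants independent of $i$. We write $L=L_h$, and unmarked integrals are over $(M,h)$. By \eqref{covariance},
\begin{equation}\label{eqv}
Lv+Kf^{-\tau}v^p=0,\qquad 0<v\le C,\qquad v(x_i)=1,\qquad dv(x_i)=0.
\end{equation}
In the coordinates $y=x/\mu$, the metrics $h$ converge locally smoothly to the Euclidean metric and $f\to1$. Elliptic estimates and Theorem \ref{liouville} give
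\begin{equation}\label{conv}
\tau\to0,\qquad v\to U\ \text{ in } C^2_{\rm loc}(\R^n).
\end{equation}

Let $r=d_h(x_i,\cdot)$, $\jr=1+r$ and $B_t=\{r<t\}$. Then $\mu\jr\le C$ on $M$. Every $h$-ball of radius $t$ has volume at most $Ct^n$, so for $k>n$ the integrals $\int\jr^{-k}$ are bounded and have uniformly small tails. By \eqref{covariance}, the bounds \eqref{green} hold for $G_h=\mu^{n-2}G_{g_i}$ with uniform constants.

Define, on all of $M$,
\[
\rho=G_h(x_i,\cdot)^{\frac1{2-n}},\qquad V=U(\rho),\qquad \zeta=Z(\rho).
\]
Then $cr\le\rho\le Cr$. Consequently $c\jr^{2-n}\le V\le C\jr^{2-n}$ and $|\zeta|\le CV$.

\begin{lem}\label{approx}
The functions $V$ and $\zeta$ belong to $C^2(M)$ and converge to $U$ and $Z$ uniformly on each $B_t$. Also $V(x_i)=1$ and $dV(x_i)=0$. The errors
\[
E=LV+KV^q,\qquad E^*=L\zeta+KqV^{q-1}\zeta
\]
satisfy
\begin{gather}
E=K(1-|\nabla\rho|^2)V^q-c(n)R_h\,(1+\rho^2)^{-n/2},\label{Eformula}\\
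|E|+|E^*|\le C(\mu\jr)^\gamma\jr^{-n-2}.\label{Ebound}
\end{gather}
\end{lem}

\begin{proof}
On $B_{\delta/\mu}$ we have $\rho=r\,(1+\Theta(\mu y))^{1/(2-n)}$, with $\Theta$ as in Lemma \ref{expansion} for the metric $g_i$. Hence $\rho^2=r^2+\mu^\gamma O_2(r^{2+\gamma})$. The first assertions follow, because $U(t)$ and $Z(t)$ are smooth functions of $t^2$. Since $\nabla r=\partial_r$ is a unit vector, we also get, on $B_{\delta/\mu}$,
\begin{equation}\label{gradrho}
\begin{gathered}
\rho=r\bigl(1+O((\mu r)^\gamma)\bigr),\\
K(1-|\nabla\rho|^2)=2n\,\bigl[\partial_s(s\Theta)\bigr](\mu y)+O((\mu r)^{2\gamma}).
\end{gathered}
\end{equation}
Outside $B_{\delta/\mu}$, the scale invariant quantity $|\nabla\rho|$ is bounded. Together with \eqref{cnc}, this shows that on all of $M$
\begin{equation}\label{global}
\bigl|1-|\nabla\rho|^2\bigr|\le C(\mu r)^\gamma,\qquad |R_h|\le C\mu^4r^2\le C(\mu\jr)^\gamma\jr^{-2}.
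\end{equation}

Away from $x_i$, the equation $L\rho^{2-n}=0$ reads $\Delta_h\rho=\frac{n-1}{\rho}|\nabla\rho|^2-\frac{c(n)}{n-2}R_h\rho$. So for any function $\phi$ of one variable,
\[
L\bigl(\phi(\rho)\bigr)=|\nabla\rho|^2\Bigl(\phi''+\frac{n-1}{\rho}\phi'\Bigr)-c(n)R_h\Bigl(\phi+\frac{\rho\,\phi'}{n-2}\Bigr).
\]
The last bracket equals $(1+\rho^2)^{-n/2}$ for $\phi=U$. It is $O((1+\rho)^{-n})$ for $\phi=Z$, because $t^{n-2}Z(t)$ is a smooth function of $t^{-2}$ near $t=\infty$. Now \eqref{UZ} and \eqref{global} give \eqref{Eformula} and \eqref{Ebound}.
\end{proof}

Put $w=v-V$. Then $|w|\le C$, $w(x_i)=0$, $dw(x_i)=0$, and $w\to0$ uniformly on each $B_t$. By \eqref{eqv},
\begin{equation}\label{eqw}
-Lw-KqV^{q-1}w=N+T+E,
\end{equation}
where
\begin{align*}
N&=Kf^{-\tau}\bigl(v^p-V^p-pV^{p-1}w\bigr),\\
T&=KV^p\bigl(f^{-\tau}-V^\tau\bigr)+KV^{p-1}\bigl(pf^{-\tau}-qV^\tau\bigr)w.
\end{align*}
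Since $t\mapsto t^p$ is convex, $N\ge0$ everywhere on $M$. We set
\[
Q=\int VN\ge0,\qquad S=\sup_{B_3}|w|.
\]
We know that $S\to0$. No bound on $Q$ is assumed.

\begin{lem}\label{NT}
We have
\[
-\int\zeta N\ge cQ-CS^2,\qquad \int V|T|\le C\tau,\qquad -\int\zeta T\ge c\tau.
\]
\end{lem}

\begin{proof}
Where $\rho\ge2$ we have $-\zeta\ge cV$. The set $\{\rho<2\}$ lies in $B_3$, where $N\le CS^2$ by Taylor's formula. Since $N\ge0$, the first inequality follows.

Both brackets in $T$ are bounded by $C\tau(1+|\log V|)$. Since $|w|\le C$ and $(n-2)(p-1)\to4$, we get $|T|\le C\tau\jr^{-3}$. Thus $V|T|\le C\tau\jr^{-n-1}$, which proves the second inequality. On each $B_t$ we have $T=\tau(-KU^q\log U+o(1))$ uniformly. Using the bound on $V|T|$ for the tails, we find
\[
-\int\zeta T=\tau\Bigl(K\int_{\R^n}ZU^q\log U\,dy+o(1)\Bigr),
\]
and Lemma \ref{signs} gives the third inequality.
\end{proof}

\section{An integral symmetry estimate}

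The only information we need on the size of $w$ is a bound for $S$ and for
\[
X=\int\omega|w|,\qquad \omega=\jr^{\beta-n-2}.
\]

\begin{prop}\label{estimate}
We have $S+X\le C(Q+\tau+\mu^\gamma)$.
\end{prop}

\begin{proof}
Write $\theta=Q+\tau+\mu^\gamma$. Equation \eqref{eqw} can be rewritten as
\[
Lw+bw=-KV^p(f^{-\tau}-V^\tau)-E,\qquad b=Kpf^{-\tau}\int_0^1(V+tw)^{p-1}dt.
\]
The right side is $O(\tau+\mu^\gamma)$, and $b\to KqU^{q-1}$ locally uniformly. Interior estimates \cite[Theorems 9.20 and 9.11]{GT} give, for each fixed $t$,
\begin{equation}\label{interior}
\|w\|_{C^{1,1/2}(B_t)}\le C_t\bigl(\|w\|_{L^1(B_{2t})}+\tau+\mu^\gamma\bigr)\le C_t(X+\theta).
\end{equation}
It is therefore enough to prove that $X\le C\theta$.

Since $\beta<2$, we have $\int\omega\le C$, and for every $z\in M$
\[
\int G_h(\cdot,z)\,\omega\le C(1+r(z))^{2-n}\le CV(z).
\]
Indeed, $\omega\le C\omega(z)$ on the ball of radius $\frac12(1+r(z))$ about $z$, and $G_h(\cdot,z)\le C(1+r(z))^{2-n}$ outside it. Now represent $w$ by \eqref{green} and \eqref{eqw}, take absolute values, and integrate against $\omega$. By Lemma \ref{NT} and \eqref{Ebound},
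\[
X\le C\int V\bigl(V^{q-1}|w|+N+|T|+|E|\bigr)\le C\int\jr^{-\beta}\omega|w|+C\theta.
\]
As $\beta>0$, the part of the last integral outside a large fixed ball $B_{t_0}$ can be absorbed on the left. Hence
\begin{equation}\label{core}
X\le C\int_{B_{t_0}}|w|+C\theta.
\end{equation}

Suppose that $X/\theta\to\infty$ along a subsequence. By \eqref{interior}, a further subsequence of $w/X$ converges in $C^1_{\rm loc}(\R^n)$ to a weak, hence smooth, solution of $\Delta w_\infty+KqU^{q-1}w_\infty=0$ with $w_\infty(0)=0$ and $\nabla w_\infty(0)=0$. Fatou's lemma gives $\int_{\R^n}U^q|w_\infty|\,dy<\infty$. By Lemma \ref{kernel}, $w_\infty\equiv0$. Dividing \eqref{core} by $X$ and passing to the limit, we reach a contradiction.
\end{proof}

\section{The sign of the error term}\label{error}

The geometry of $M$ enters through the following computation, which involves only the bubble $V$. It is the counterpart of the test function estimates of Aubin \cite{A} and Schoen \cite{S84}.

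\begin{prop}\label{sign}
We have $-\int\zeta E\ge c\mu^{n-2}$.
\end{prop}

\begin{proof}
Call a term \emph{negligible} if it is bounded by $C(\mu\jr)^k\jr^{-2n}$ for some $k>n-2$. Since $\mu\jr\le C$, we may assume that $k<n$. The integral of such a term is then $O(\mu^k)=o(\mu^{n-2})$.

By \eqref{Ebound}, $\zeta E$ is negligible outside $B_{\delta/\mu}$. Inside this ball we use \eqref{Eformula} and \eqref{gradrho}. Replacing $\rho$ by $r$ changes $Z(\rho)U(\rho)^q$ by $O((\mu r)^\gamma\jr^{-2n})$, and changes $Z(\rho)(1+\rho^2)^{-n/2}$ by $O((\mu r)^\gamma\jr^{2-2n})$. By \eqref{global} and the inequality $2\gamma>n-2$, the resulting errors in $\zeta E$ are negligible. So are the errors from the remainder in \eqref{gradrho} and from $dv_h=(1+O((\mu r)^6))\,dy$. We may then average over spheres, using
\begin{align*}
(s\overline\Theta)'&=(n-1)A_is^{n-2}+\kappa_i(s\ell)'+O(s^{n-1}),\\
-c(n)\overline{R_h}&=\kappa_i\mu^4r^2+O(\mu^6r^4),
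\end{align*}
where $A_i$ and $\kappa_i$ are the constants of Lemma \ref{expansion} for $g_i$ at $x_i$. Both remainders give negligible terms, the second because $6>n-2$. We arrive at
\begin{equation}\label{reduced}
-\mu^{2-n}\int\zeta E=a_iA_i+b_i\kappa_i+o(1),
\end{equation}
where
\begin{align*}
a_i&=-2n(n-1)\int_{|y|<\delta/\mu}r^{n-2}ZU^q\,dy,\\
b_i&=-\mu^{2-n}\int_{|y|<\delta/\mu}\Bigl(2n\,(s\ell)'\big|_{s=\mu r}\,ZU^q+\frac{\mu^4r^2Z}{(1+r^2)^{n/2}}\Bigr)dy.
\end{align*}

By Lemma \ref{signs}, $a_i$ has a positive limit. For $b_i$ there are three cases.
\begin{itemize}
\item If $n\le5$, then $\ell=0$ and the other term is negligible, so $b_i\to0$.
\item If $n=6$, then $(s\ell)'|_{s=\mu r}=\frac14\mu^4r^4(5|\log\mu|-5\log r-1)$, so $b_i\ge c|\log\mu|-C$ by Lemma \ref{signs}.
\item If $n=7$, then $(s\ell)'|_{s=\mu r}=\frac54\mu^4r^4$, so $b_i\ge c\mu^{-1}$ by Lemma \ref{signs}.
\end{itemize}
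In particular $b_i\to+\infty$ when $n\ge6$.

Let $\Theta_\infty$, $A_\infty$ and $\kappa_\infty$ correspond to the normal factor $f_\infty$ at $x_\infty$. Clearly $\kappa_i\to\kappa_\infty$. For each fixed $s\in(0,\delta)$ we have $\overline\Theta_i(s)\to\overline\Theta_\infty(s)$ by \eqref{covariance}. The remainder in Lemma \ref{expansion} is uniform, so $\limsup|A_i-A_\infty|\le Cs$. Hence $A_i\to A_\infty$.

If $n\ge6$ and $\kappa_\infty>0$, the right side of \eqref{reduced} tends to $+\infty$. Otherwise $A_\infty>0$ by Lemma \ref{mass}, while $\liminf b_i\kappa_i\ge0$. In both cases the right side of \eqref{reduced} has a positive lower limit.
\end{proof}

\section{Compactness theorem}

It remains to test the equation for $w$ against $\zeta$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the solutions are not uniformly bounded above. We are then in the setting of Section \ref{blowup}. Multiply \eqref{eqw} by $-\zeta$ and integrate by parts on the closed manifold $M$:
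\[
-\int\zeta N-\int\zeta T-\int\zeta E=\int wE^*.
\]
Since $\beta<\gamma$ and $\mu\jr\le C$, estimate \eqref{Ebound} gives $|E^*|\le C\mu^\beta\omega$. Put $D=Q+\tau\ge0$. By Lemma \ref{NT} and Proposition \ref{sign},
\begin{equation}\label{final}
D+\mu^{n-2}\le CS^2+C\mu^\beta X.
\end{equation}
Proposition \ref{estimate} says that $S+X\le C(D+\mu^\gamma)$. Applying it twice to $S$ and once to $X$, we get
\[
S^2\le CSD+C\mu^\gamma S\le C(S+\mu^\gamma)D+C\mu^{2\gamma},\qquad
\mu^\beta X\le C\mu^\beta D+C\mu^{\beta+\gamma}.
\]
Since $S\to0$ and $\mu\to0$, the terms containing $D$ are absorbed on the left of \eqref{final}. What remains is
\[
\mu^{n-2}\le C\mu^{\beta+\gamma}.
\]
This is false for large $i$, because $\beta+\gamma>n-2$ by \eqref{exponents}. Therefore all solutions satisfy $u\le C(\epsilon,g)$.

Let $\lambda_1>0$ be the first eigenvalue of $-L_g$. Multiplying \eqref{eq} by $u$ and integrating gives $\lambda_1\le K(\max u)^{p-1}$, so $\max u\ge\min\{1,(\lambda_1/K)^{1/\epsilon}\}$. The potential $Ku^{p-1}$ is bounded, so the Harnack inequality yields $u\ge C^{-1}$. Finally, $L^p$ and Schauder estimates bound $u$ in $C^3(M)$, and hence in $C^{2,\alpha}(M)$ for all $0<\alpha<1$.
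\end{proof}

\end{document}
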